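\documentclass[aps,pre,reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tmin}{\tau_{\text{min}}}
\newcommand{\tmax}{\tau_{\text{max}}}

\begin{document}

\title{Cube-root law for the attractor dimension in systems with randomly time-varying delay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feedback loops with a large cutoff frequency $\Theta$ and a constant delay $\tau_0$ typically generate turbulent chaos with a dimension proportional to $\Theta\tau_0$.
Simulations and an analysis of the limit $\Theta=\infty$ indicated that a short-time correlated random delay variation replaces it by (generalized) laminar chaos of much lower dimension [arXiv:2504.05944].
In this paper, we derive a scaling law for this reduction from the full delay equation at finite $\Theta$.
For stationary random delays whose minimum exceeds their finite range of dependence, we prove that the box-counting dimension of the attractor and the Kaplan-Yorke dimension of every solution are at most $C(1+\tau_0\Theta^{-1/3})$, for any feedback of bounded slope.
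The bound decreases with $\Theta$, and for $\Theta\geq\tau_0^3$ it depends neither on $\Theta$ nor on the mean delay $\tau_0$.
The exponent $1/3$ is optimal: The Kaplan-Yorke dimension of a sufficiently unstable equilibrium reaches $\tau_0\Theta^{-1/3}$ up to a logarithm.
For a periodic delay the same equilibrium has a dimension of at least order $\tau_0$, so that no such law holds there.
The mechanism is the coalescence of the orbits of the access map.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A scalar equation with delayed feedback can have a chaotic attractor of arbitrarily high dimension.
The standard examples, among them the Mackey-Glass and the Ikeda equation \cite{mackey,ikeda}, have the form
\begin{equation}
	\label{eq:sys}
	\frac{1}{\Theta}\dot z(t)+z(t)=f\bigl(z(R(t))\bigr),\qquad R(t)=t-\tau(t),
\end{equation}
where $\Theta$ is the cutoff frequency of the loop and $R$ is called the access map.
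For a constant delay $\tau_0$, the dimension is known to be finite \cite{malletparet}, and numerically it grows like $\Theta\tau_0$ \cite{farmer}.
Recent methods for rigorous dimension and entropy estimates in that setting can be found in \cite{anikushin,anikushinromanov}.

A time-varying delay can change this picture.
Periodic delays fall into two classes \cite{otto}, and for the so-called dissipative class one finds \emph{laminar chaos} and its generalizations \cite{laminar,doppler}, which are low-dimensional and have been observed in experiments \cite{hart}.
The theory was extended to quasiperiodic delays in \cite{quasi}, where it was argued from the limit $\Theta=\infty$ that the number of unstable directions saturates for large $\Theta$.
A different reduction of the dimension, in maps with a randomly switching delay, was described in \cite{wang}.

The work closest to ours is that of M\"uller-Bender and Valani \cite{source}.
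Building on \cite{quenched}, they argued that a short-time correlated random delay is dissipative once its minimum exceeds its correlation length.
Their main conclusion is that low-dimensional chaos then prevails in almost the whole delay parameter space.
The dimension itself was obtained by simulations at $\Theta=200$, and the analytical argument applies to $\Theta=\infty$.
This leaves open how the dimension depends on $\Theta$ and on the mean delay, and whether a random delay does more than a periodic dissipative one.

In this paper, we address both questions for stationary delays with a finite range of dependence.
We prove the bound $C(1+\tau_0\Theta^{-1/3})$ and show that its exponent cannot be improved.
To our knowledge, no dimension estimate for Eq.~\eqref{eq:sys} that decreases with $\Theta$, or that becomes independent of the mean delay, has been given before.

The delays are defined in Sec.~\ref{sec:delay}.
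In Sec.~\ref{sec:review} we recall the theory of laminar chaos and the notions of dimension that we use.
The results are stated in Sec.~\ref{sec:results}, the upper bound is proved in Sec.~\ref{sec:theory}, and the lower bounds are proved in Sec.~\ref{sec:lower}.
Three probabilistic estimates are derived in the appendices.

\section{Randomly time-varying delay}
\label{sec:delay}

We consider delays $\tau(t)=\tau_0+\xi(t)$ with the following properties, where $\E$ denotes the disorder average.
\begin{enumerate}
\item[(i)] The process $\xi$ is stationary, has zero mean, and does not vanish identically.
\item[(ii)] It is twice continuously differentiable, $\xi$ and $\ddot\xi$ have deterministic bounds, and $\Lambda^{-1}\leq\dot R\leq\Lambda$ for a constant $\Lambda>1$.
\item[(iii)] It has a finite range of dependence $l$, i.e., for every $t$ its restrictions to $(-\infty,t]$ and to $[t+l,\infty)$ are independent.
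\end{enumerate}
Let $\tmin$ and $\tmax$ be the essential bounds of the delay and $b=\tmax-\tmin$, so that $|\xi|\leq b$.
We fix an arbitrary margin $\theta>0$ and allow all mean delays with
\begin{equation}
	\label{eq:margin}
	\tmin\geq l+\theta .
\end{equation}
This is the threshold of \cite{source}, and strict independence beyond a finite range is also the setting of the analytical argument given there.

An example is a sawtooth with random durations.
Let $\chi(t)$ be the time since the last event of a Poisson process, capped at one, and let $\mathcal G$ be a smooth probability density with compact support.
Then $\xi=A\,(\mathcal G*\chi-\E\chi)$ has the properties (i)--(iii) for every amplitude $0<A<1$.

Throughout, $C$ and $c$ denote positive constants that depend only on the law of $\xi$ and on $\theta$, and whose values may change from line to line.
With $H_0=(\tmin-l)/2$, Eq.~\eqref{eq:margin} implies that the ratios between $\tau_0$, $\tmin$, $\tmax$, and $H_0$ are bounded by such constants.
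We need two elementary facts about the maps $R_+=R$ and $R_-=R^{-1}$.

\paragraph{Each step meets fresh disorder.}
Iterate an interval under one of these maps.
After each step, its end points may be shifted further in the direction of motion by amounts that depend on the earlier steps.
While the interval is shorter than $H_0$, the disorder met in the next step, seen from the current position, has the stationary law and is independent of the history.
Indeed, let $[u,v]$ be the current interval.
For $R_+$ the history is determined by $\xi$ on $[u+\tmin,\infty)$ and the next step by $\xi$ on $(-\infty,v]$.
For $R_-$ the two half-lines exchange their roles.
Their distance is at least $l+\theta/2$.
After sorting the random position into a grid of mesh $\theta/4$, the claim follows from (iii) and (i).
In particular, it holds at all steps for the orbit of a single point.

\paragraph{Distances are conserved on average.}
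For $u>0$, the length $G(u)=R_\pm(t+u)-R_\pm(t)$ lies between $u/\Lambda$ and $\min(\Lambda u,u+b)$, and we have
\begin{equation}
	\label{eq:gap}
	\E G(u)=u,\qquad \operatorname{Var}G(u)\geq c_0\min(u^2,1)
\end{equation}
with a constant $0<c_0\leq1$.
To see this, note that $\psi(t)=R_\pm(t)-t\pm\tau_0$ is a nonconstant stationary process with a finite range of dependence, whose law does not depend on $\tau_0$.
Stationarity gives the mean.
The ratio $\E[\psi(u)-\psi(0)]^2/\min(u^2,1)$ is continuous, tends to $\E\dot\psi^2>0$ for $u\to0$, and equals $2\operatorname{Var}\psi>0$ for large $u$.
It has no zero, since otherwise $\psi$ would be periodic and $\psi(0)$ independent of itself.

As $\E\dot R_\pm=1$, Jensen's inequality yields
\begin{equation}
	\label{eq:gamma}
	\gamma=\min_\pm\bigl(-\E\ln\dot R_\pm\bigr)>0 .
\end{equation}

\section{Review of laminar chaos and attractor dimensions}
\label{sec:review}

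For $\Theta=\infty$, Eq.~\eqref{eq:sys} reduces to the limit map $z(t)=f(z(R(t)))$.
Slopes of the signal are then amplified by $f$ with the Lyapunov exponent $\lambda[f]$, and they are reduced by the access map if its exponent $\lambda[R]$ is negative.
The latter property characterizes typical dissipative delays.
Laminar chaos requires $\lambda[f]+\lambda[R]<0$ \cite{laminar}, and generalized laminar chaos covers the remaining cases with $\lambda[R]<0$ \cite{doppler}.
For the delays of Sec.~\ref{sec:delay}, the law of large numbers gives $\lambda[R]=\E\ln\dot R<0$, in agreement with \cite{source,quenched}.
This exponent describes infinitesimal distances only.
The scaling of the dimension will come from the behavior of orbits at large distances.

We assume that $f$ is continuously differentiable with $|f'|\leq L$, $L\geq1$, on a bounded interval $\mathcal J$, and we consider solutions with values in $\mathcal J$.
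For instance, $f(z)=3.8\,z(1-z)$ leaves $\mathcal J=[0,1]$ invariant and has $L=3.8$.
The state at time $t$ is the restriction of $z$ to $[t-\tmax,t]$, equipped with the maximum norm.
The attractor at time $t$ is the set of states of all such solutions that exist for all times.
Its upper box-counting dimension is denoted by $D_B$.

Both the difference of two solutions and an infinitesimal perturbation of a solution obey
\begin{equation}
	\label{eq:lin}
	\frac1\Theta\dot y(t)+y(t)=a(t)\,y(R(t)),\qquad |a(t)|\leq L,
\end{equation}
where $a$ is a difference quotient or a derivative of $f$, respectively.
We normalize the volume in each $n$-dimensional space of states so that its unit ball has volume one.
Let $V_n(t,t_*)$ be the supremum of the factors by which the linearized evolution from $t_*$ to $t$ multiplies $n$-dimensional volumes, and set
\begin{equation}
	\Sigma_n=\limsup_{t\to\infty}\frac1t\ln V_n(t,0).
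\end{equation}
Whenever the multiplicative ergodic theorem applies, $\Sigma_n$ is the sum of the $n$ largest Lyapunov exponents \cite{blumenthal}.
The integer part of the Kaplan-Yorke dimension $D_{KY}$ \cite{kaplan} is the largest $n$ with $\Sigma_n\geq0$, which is all we use about $D_{KY}$.

\section{Attractor dimension in systems with random delay}
\label{sec:main}

\subsection{Results}
\label{sec:results}

\emph{Upper bound.}
Assume (i)--(iii) and Eq.~\eqref{eq:margin}.
There are constants $C_L$ and $\Theta_*$, which depend only on $L$, $\theta$, and the law of $\xi$, with the following property.
For $\Theta\geq\Theta_*$ let
\begin{equation}
	\label{eq:Dstar}
	D_*=C_L\left(1+\tau_0\,\Theta^{-1/3}\right).
\end{equation}
Then, for almost every realization of the delay,
\begin{equation}
	\label{eq:upper}
	D_B\leq D_*,\qquad \Sigma_n\leq\frac{D_*-n}{3\tmax}
\end{equation}
for all $n$ and all solutions.
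In particular, $D_{KY}<D_*+1$.

\emph{Lower bounds.}
Let $z^*=f(z^*)$ be an equilibrium with $|f'(z^*)|\geq e^3\Lambda$, and let $\Theta$ exceed a constant independent of $\tau_0$.
The Kaplan-Yorke dimension of this solution obeys
\begin{equation}
	\label{eq:lower}
	D_{KY}+3\geq
	\begin{cases}
		\Theta\tau_0/3, & \text{constant delay},\\[2pt]
		\tmin, & \text{delay of period one},\\[2pt]
		\dfrac{c\,\tau_0\,\Theta^{-1/3}}{\ln(\Theta\tau_0)}, & \text{random delay}.
	\end{cases}
\end{equation}
The second line holds for every periodic delay with $\Lambda^{-1}\leq\dot R\leq\Lambda$, dissipative or not.
The third holds almost surely under (i)--(iii) and Eq.~\eqref{eq:margin}.
The first is the familiar scaling and is included for comparison.

Both statements apply, for example, to the Ikeda nonlinearity $f(z)=\mu\sin z$ with $\mu\geq e^3\Lambda$ and $z^*=0$.
If $\tau_0=\Theta^p$ with $p>1/3$, the largest Kaplan-Yorke dimension among its solutions is $\Theta^{p-1/3+o(1)}$ for a random delay.
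It is at least of order $\Theta^{p}$ for a periodic delay and $\Theta^{p+1}$ for a constant one.
For $\Theta\geq\max(\Theta_*,\tau_0^3)$, Eq.~\eqref{eq:upper} gives $D_B\leq2C_L$, however long the mean delay is.
No condition on $\lambda[f]+\lambda[R]$ enters, so laminar and generalized laminar chaos are both covered.

The following heuristic picture guides the proofs but is not used in them.
Distant orbits of the access map perform independent random walks, and they coalesce when they meet, as in one-dimensional random flows \cite{deutsch,wilkinson,gawedzki}.
After $H^2$ roundtrips, the surviving orbits have a spacing $H$.
The low-pass filter lets information jump between orbits, where a jump of size $\delta$ has the weight $e^{-\Theta\delta}$.
Because distances are conserved on average, such a jump leads to a displacement $H$ with a probability of order $\delta/H$.
Among $H^2$ opportunities, a suitable jump therefore exists for $\delta\sim1/H$.
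Balancing its cost $\Theta/H$ against the gain $H^2\ln L$ of the feedback gives $H\sim\Theta^{1/3}$, and about $1+\tau_0/H$ independent channels remain.

\subsection{Theory}
\label{sec:theory}

We derive Eq.~\eqref{eq:upper} from a covering estimate.
There is an integer $s$ such that, with $B=3s\tmax$, the following holds for every $t_*$ and $M\geq1$, except on an event whose probability is $O(2^{-M})$ uniformly in $t_*$.

\emph{Consider any family of functions such that the difference of any two members solves an equation of the form \eqref{eq:lin} for $t>t_*$ and has norm at most one at time $t_*$.
The family splits into at most $e^{D_*sM}$ classes, within which the states at time $t_*+(M+1)B$ differ by at most $e^{-sM}$.}

By the Borel-Cantelli lemma, this is almost surely true for all large $M$, both for $t_*=0$ and for $t_*=-(M+1)B$.
The second choice covers the attractor at time zero by $e^{D_*sM}$ sets of diameter $|\mathcal J|e^{-sM}$, which gives $D_B\leq D_*$.
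The first choice, applied to the unit ball of an $n$-dimensional space of perturbations, gives $V_n((M+1)B,0)\leq e^{D_*sM}(2e^{-sM})^n$.
Since the growth over times shorter than $B$ is bounded, the estimate of $\Sigma_n$ follows.
It remains to prove the covering estimate, where we may set $t_*=0$.

\paragraph{Sampling and paths.}
We sort the functions by their values at finitely many sampling times, in the spirit of determining nodes \cite{foias} and of $\varepsilon$-entropy estimates \cite{collet}.
Fix $0<\eta<1$ and define an envelope $W$ as follows.
It equals one for $t\leq0$, solves $\dot W/\Theta+W=L\,W(R(t))$ between the sampling times, and is multiplied by $\eta$ at each of them.

Suppose that the differences within a class obey $|y|\leq W$ before a sampling time.
The values of the class at that time then fill an interval no longer than the left limit of $W$.
Dividing this interval into $\lceil1/\eta\rceil$ equal parts gives subclasses in which $|y|\leq W$ also holds after the reduction of $W$.
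By variation of constants, the inequality persists up to the next sampling time.
Therefore each sampling time multiplies the number of classes by at most $\lceil1/\eta\rceil$, and within the final classes we have $|y|\leq W$.

Iterating the variation of constants formula expresses $W$ as an average over paths that run backward in time,
\begin{equation}
	\label{eq:path}
	t_0=t,\qquad x_k=t_k-\zeta_k/\Theta,\qquad t_{k+1}=R(x_k).
\end{equation}
Here the jumps $\zeta_k$ are independent exponential variables of mean one, and the path is stopped when it reaches $(-\infty,0]$.
We obtain
\begin{equation}
	\label{eq:FK}
	W(t)=\bigl\langle L^{N}\eta^{N_s}\bigr\rangle ,
\end{equation}
where $N$ counts the applications of $R$, and $N_s$ counts the sampling times in the swept intervals $(x_k,t_k]$.
The brackets denote the average over the $\zeta_k$ for a fixed realization of the delay.
Our task is to choose few sampling times such that every path either meets many of them or makes large jumps.

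\paragraph{Choice of scales.}
A path that starts at $t\leq(M+1)B$ makes at most $C_1sM$ jumps, where $C_1=\lceil8+6b/\theta\rceil$.
We set
\begin{equation}
	\label{eq:constants}
	\begin{gathered}
	K=4\,[1+C_1\ln(3L)],\\
	\eta=\Lambda^{-4K/\gamma},\qquad w=2+8K\Lambda/\gamma .
	\end{gathered}
\end{equation}
A small constant $\epsilon<1/2$, which depends only on $\theta$ and the law of $\xi$, will be fixed below.
With $Y=\epsilon\Theta/(2K)$ we define
\begin{equation}
	\label{eq:scales}
	\begin{gathered}
	s=\bigl\lfloor\min\{Y^{2/3},(YH_0)^{1/2}\}\bigr\rfloor,\\
	H=\min(\sqrt s,H_0),\qquad h=\epsilon H,\qquad \delta=h/s .
	\end{gathered}
\end{equation}
Since $H_0\geq\theta/2$, the integer $s$ grows at least like $\sqrt\Theta$, uniformly in $\tau_0$.
We can thus choose $\Theta_*$ such that $s\geq\max(5,1/\epsilon)$ and $\ln(\Theta h)\leq\gamma s/4$.
The definitions give $s^2\leq YH$, and we have $(YH_0)^{1/2}\geq\min(Y^{2/3},H_0^2)$.
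Hence
\begin{equation}
	\label{eq:scalebounds}
	\Theta\delta\geq2Ks,\qquad H\geq\min(Y^{1/3},H_0)/\sqrt2 .
\end{equation}

\paragraph{Cells and tubes.}
For $m=0,\dots,M$, let $Q_m$ be the interval that starts at $mB$ and consists of $\lceil\tmax/h\rceil$ closed cells of length $h$.
To a cell $I$ we attach two tubes, i.e., sequences of intervals $T_k=[u_k,v_k]$.
The $R_+$ tube starts with $[\inf I-\delta,\sup I]$, the $R_-$ tube starts with $[\inf I,\sup I+\delta]$, and they evolve by
\begin{subequations}
\label{eq:tubes}
\begin{align}
	T_{k+1}&=[R(u_k)-\delta,\;R(v_k)],\\
	T_{k+1}&=[R^{-1}(u_k),\;R^{-1}(v_k)+\delta],
\end{align}
\end{subequations}
respectively.
Such drifting boundaries are analogous to the extremal paths of the Brownian net \cite{sun}.
In each tube, one end point is an exact orbit of $R_\pm$, which we call the reference orbit $p_k$.
Let $m_k$ be the maximum of $\dot R_\pm$ on $T_k$.
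We call the tube \emph{contracting} if
\begin{equation}
	\label{eq:contracting}
	\sum_{k=0}^{s-1}\ln m_k\leq-\gamma s/2 .
\end{equation}
In Appendix~\ref{sec:appA} we show that
\begin{equation}
	\label{eq:pbad}
	P(\text{a given tube is not contracting})\leq C\epsilon .
\end{equation}

We use the $R_+$ tubes of $Q_1,\dots,Q_M$ and the $R_-$ tubes of $Q_0,\dots,Q_{M-1}$.
The sampling times are the positive multiples of $\eta/\Theta$ that lie within the distance $(w+1)/\Theta$ of a reference point $p_k$, $1\leq k\leq s$, of one of these tubes.
Their number is at most $2sM\lceil\tmax/h\rceil\,[2(w+1)/\eta+1]$.
By Eq.~\eqref{eq:scalebounds}, the number of classes is therefore at most $e^{D_*sM}$ for a suitable $C_L$.

\paragraph{Cost of a block.}
Consider a path that starts in the final state interval $[(M+1)B-\tmax,(M+1)B]$.
Since a step of $R$ skips at most the length $\tmax$, the closed intervals $[x_k,t_k]$ meet every $Q_m$.
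We cut the path at its first point in each $Q_m$, dividing a jump into two parts if necessary, and we choose a cell $I_m$ that contains this point.
The part between $I_m$ and $I_{m-1}$ is the $m$th block.
Its \emph{level} is the smallest integer $\nu\geq1$ such that none of its jumps is longer than $\nu\delta$.

Suppose first that the level is one and that the $R_+$ tube of $I_m$ is contracting.
We count the steps from the beginning of the block.
The block has more than $s$ steps, and by monotonicity $x_k\in T_k$.
The distances $d_k=|x_k-p_k|$ obey $d_0\leq2h$ and
\begin{equation}
	\label{eq:drec}
	d_{k+1}\leq m_kd_k+\zeta_{k+1}/\Theta .
\end{equation}
A step $1\leq k\leq s$ with $d_k\leq w/\Theta$ is called a \emph{hit}.
For $\hat d_k=\max(d_k,w/\Theta)$ we find
\begin{equation}
	\label{eq:logrec}
	\ln\frac{\hat d_{k+1}}{\hat d_k}\leq\ln m_k+\frac\Lambda w\zeta_{k+1}+\mathbf 1_{\{k+1\text{ is a hit}\}}\ln\Lambda .
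\end{equation}
At a hit the left-hand side is nonpositive, while $m_k\geq1/\Lambda$.
Otherwise Eq.~\eqref{eq:drec} gives $\hat d_{k+1}\leq m_k\hat d_k(1+\Lambda\zeta_{k+1}/w)$.

We sum Eq.~\eqref{eq:logrec} over $k<s$ and use Eq.~\eqref{eq:contracting} together with $\ln(\hat d_0/\hat d_s)\leq\gamma s/4$.
For the number $N_h$ of hits this yields $N_h\ln\Lambda+(\Lambda/w)\sum_k\zeta_k\geq\gamma s/4$.
By Eq.~\eqref{eq:constants}, the cost
\begin{equation}
	\label{eq:cost}
	S=N_h\ln(1/\eta)+\frac12\sum_k\zeta_k
\end{equation}
of the block is then at least $Ks$.

The same holds if instead the $R_-$ tube of $I_{m-1}$ is contracting.
In that case we read the block from its end and define distances and hits with the points $t_k$, which obey $t_{k-1}=R^{-1}(t_k)+\zeta_{k-1}/\Theta$.
In a block of any other kind we count no hits.
For a level $\nu\geq2$, the largest jump alone gives $S\geq\Theta(\nu-1)\delta/2\geq(\nu-1)Ks$.
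In all cases we have $S\geq\alpha Ks$, where the score $\alpha$ of the block is
\begin{equation}
	\label{eq:score}
	\alpha=\begin{cases}
	0, & \nu=1,\ \text{neither tube contracting},\\
	1, & \nu=1,\ \text{otherwise},\\
	\nu-1, & \nu\geq2 .
	\end{cases}
\end{equation}

\paragraph{No path has a low total score.}
Blocks of score zero exist, and we have to exclude that a path consists mostly of them.
We use a Peierls-type counting argument.
For cells $I\subset Q_m$ and $I'\subset Q_{m-1}$, let $\mathcal E_\nu(I,I')$ be the event that some path leads from $I$ to $I'$ with no jump longer than $\nu\delta$.
In Appendix~\ref{sec:appB} we show that
\begin{equation}
	\label{eq:reach}
	\sum_{I'}P\bigl(\mathcal E_\nu(I,I')\bigr)^{1/4}\leq C\nu/\epsilon .
\end{equation}

Whether the $R_+$ tube of $I$ is contracting depends on $\xi$ to the right of $mB-(s+1)\tmax$.
For the $R_-$ tube of $I'$, it depends on $\xi$ to the left of $(m-1)B+(s+3)\tmax$.
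These regions are more than $l$ apart, so both tubes fail with a probability of at most $C\epsilon^2$.
The probability of an intersection of two events is at most $P_1^{3/4}P_2^{1/4}$.
Hence the expected number of cells $I'$ that can be reached from $I$ with score zero is at most $C\epsilon^{3/2}/\epsilon$.
Weighting each transition by $\epsilon^{3\alpha/2}$, we obtain
\begin{multline}
	\label{eq:transfer}
	\E\sum_{I',\nu}\mathbf 1_{\mathcal E_\nu(I,I')}\,\epsilon^{3\alpha/2}\\
	\leq C\epsilon^{1/2}+\frac C\epsilon\Bigl(\epsilon^{3/2}+\sum_{\nu\geq2}\nu\,\epsilon^{3(\nu-1)/2}\Bigr)\leq C\epsilon^{1/2}.
\end{multline}

The term that belongs to $I$ and $I'$ depends only on $\xi$ in $[\inf I'+\tmin,\sup I]$.
For a fixed chain of cells $I_M,\dots,I_0$, consecutive intervals of this kind are separated by $\tmin-h\geq l$, so the corresponding terms are independent.
We sum their products over all chains and levels and apply Markov's inequality.
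The probability that some path has a total score of at most $M/4$ is thus bounded by
\begin{equation}
	\Bigl\lceil\frac{\tmax}h\Bigr\rceil\,\epsilon^{-3M/8}\bigl(C\epsilon^{1/2}\bigr)^M=\Bigl\lceil\frac{\tmax}h\Bigr\rceil\bigl(C\epsilon^{1/8}\bigr)^M .
\end{equation}
We now fix $\epsilon$ such that $C\epsilon^{1/8}\leq1/2$.
Outside an event of probability $O(2^{-M})$, the total cost \eqref{eq:cost} of every path is then at least $KsM/4$.

\paragraph{Decay of the envelope.}
If a hit has $\zeta_k>\eta$, its swept interval contains a sampling time.
With $\phi(\zeta)=1+\eta^{-1}\mathbf 1_{\{\zeta\leq\eta\}}$ it follows that
\begin{equation}
	\eta^{N_s}\leq\eta^{N_h}\prod_k\phi(\zeta_k)\leq e^{-KsM/4}\prod_k\phi(\zeta_k)\,e^{\zeta_k/2},
\end{equation}
where $N_h$ now counts the hits of the whole path.
The factors are at least one, so the product can be extended to exactly $C_1sM$ independent factors.
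Each has the mean $\langle\phi(\zeta)e^{\zeta/2}\rangle\leq3$.
Equations~\eqref{eq:FK} and \eqref{eq:constants} give
\begin{equation}
	W(t)\leq(3L)^{C_1sM}e^{-KsM/4}=e^{-sM}
\end{equation}
on the final state interval.
This proves the covering estimate and therefore Eq.~\eqref{eq:upper}.

\section{Optimality of the exponent and comparison with regular delays}
\label{sec:lower}

In the following we prove Eq.~\eqref{eq:lower}.
We consider Eq.~\eqref{eq:lin} with the constant $a=f'(z^*)$ and choose $n\geq2$ such that $(-1)^{n-1}a>0$.
We first show that volumes grow if there are $n$ disjoint paths with small jumps, and then we construct such paths.

\subsection{Volume growth along disjoint routes}
\label{sec:routes}

We use the positivity of compound delay equations, which was established for constant delay in \cite{nussbaum} and is related to the Karlin-McGregor formula \cite{karlin}.
The version needed here has a short direct proof.

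Let $y_1,\dots,y_n$ be the solutions with $y_i(t)=(t-t_*)^{i-1}$ on $[t_*-\tmax,t_*]$, and let $\Delta(t_1,\dots,t_n)=\det[y_i(t_j)]$.
We consider tuples with $R(t_n)\leq t_1\leq\dots\leq t_n$.
For $t_n\leq t_*$, $\Delta$ is a nonnegative Vandermonde determinant.
For $t_n>t_*$, we apply variation of constants to the last column, starting from $t'=\max(t_{n-1},t_*)$, and move this column to the front.
We obtain
\begin{multline}
	\label{eq:det}
	\Delta(t_1,\dots,t_n)=e^{-\Theta(t_n-t')}\Delta(t_1,\dots,t_{n-1},t')\\
	+|a|\int_{t'}^{t_n}\!du\,\Theta e^{-\Theta(t_n-u)}\Delta(R(u),t_1,\dots,t_{n-1}).
\end{multline}
The first term vanishes or is a nonnegative Vandermonde determinant.
The tuple in the integral is again of the considered type.
After $n$ such moves the largest argument has decreased by at least $\tmin$, so induction gives $\Delta\geq0$.

Now let $R_*=R-1/\Theta$.
A \emph{route} is a sequence $x_k=R_*(x_{k-1})-\zeta_k/\Theta$ with $\zeta_k\geq0$.
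It occupies the intervals $J_k=[x_k-1/\Theta,R(x_{k-1})]$ for $k\geq1$ and $J_0=[x_0-1/\Theta,x_0]$.
We call $n$ routes disjoint if their intervals do not intersect and are ordered as
\begin{equation}
	\label{eq:order}
	J^1_k<J^2_k<\dots<J^n_k<J^1_{k-1}.
\end{equation}

Given $N$ steps of disjoint routes, we set $t_*=\sup J^n_N$ and iterate Eq.~\eqref{eq:det}, starting from $(x^1_0,\dots,x^n_0)$.
By positivity we may drop the first term and restrict each integral to $u\in[x^i_k-1/(\Lambda\Theta),x^i_k]$.
Then $R(u)$ lies in $[x^i_{k+1},R(x^i_k)]$, and by Eq.~\eqref{eq:order} the next restricted range is again inside the range of integration.
Each integration contributes at least $|a|\Lambda^{-1}e^{-2-\zeta^i_k}\geq e^{1-\zeta^i_k}$, where $\zeta^i_0=0$.
The final arguments are at least $1/\Theta$ apart, so the remaining Vandermonde determinant is bounded below.

Evaluating a state at $n$ points does not increase the maximum norm.
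Hence $\Delta$ is at most a fixed multiple of $V_n$, and we arrive at
\begin{equation}
	\label{eq:growth}
	\ln V_n(x^n_0,t_*)\geq\sum_{k<N}\sum_{i=1}^n(1-\zeta^i_k)-\text{const},
\end{equation}
where the constant does not depend on $N$.
The quantity $V_n$ is submultiplicative and bounded over bounded times.
By the subadditive ergodic theorem \cite{kingman}, it has almost surely the same growth rate $\Sigma_n$ for $t_*\to-\infty$ as for $t\to\infty$.
So if the sum in Eq.~\eqref{eq:growth} grows linearly with $|t_*|$, we have $\Sigma_n>0$ and $D_{KY}\geq n$.

\subsection{Constant and periodic delay}

For a constant delay, the orbits of $R_*$ that start at $x^i_0=3i/\Theta$ are disjoint routes for $n\leq\Theta\tau_0/3$.
For a delay of period one and $\Theta>2$, the orbits that start at $x^i_0=i$ keep their unit distances and are disjoint for $n\leq\tmin$.
In both cases all $\zeta^i_k$ vanish.
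Taking the largest allowed $n$ of the correct parity gives the first two lines of Eq.~\eqref{eq:lower}, which are trivial if no such $n\geq2$ exists.

\subsection{Random delay}

For a random delay the orbits coalesce, so the routes have to be steered.
We first construct paths that are steered at every step, and then we discard all jumps that have no lasting effect.
The idea of moving between coalescing trajectories by a few well-placed jumps also underlies the Brownian web distance \cite{veto}.

We set
\begin{equation}
	\beta=c_1\Theta^{-1/3},\quad \ell=\frac{C_2}\beta\ln(\Theta\tau_0),\quad N=\lceil\Theta\tau_0\rceil^2,
\end{equation}
with a small constant $c_1$ and a large constant $C_2$.
If $\tau_0<48\ell$, the third line of Eq.~\eqref{eq:lower} holds trivially with $c=c_1/(16C_2)$.
Otherwise let $n\geq2$ be the largest integer of the correct parity with $n\leq\tau_0/(16\ell)$.
The routes are built in epochs.
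Each epoch starts with $n$ points at the spacing $8\ell$ and shifts all of them to the left by $X=N(\tau_1+\beta/2)+\ell$, where $\tau_1=\tau_0+1/\Theta$.

\paragraph{Guides.}
To each starting point $x_0$ we attach the lane centers $\bar x_k=x_0-k(\tau_1+\beta/2)$ and the guide
\begin{equation}
	g_0=x_0,\qquad g_{k+1}=R_*(g_k)-\beta\,\mathbf 1_{\{g_k>\bar x_k\}} .
\end{equation}
The deviation $g_k-\bar x_k$ is a random walk with the independent increments $-\xi(g_k)$ and a drift $\beta/2$ toward zero.
By Hoeffding's lemma \cite{hoeffding}, $\exp\{\beta b^{-2}\sum_j[\pm\xi(g_j)-\beta/2]\}$ is a supermartingale.
We apply its maximal inequality from each possible time of the last sign change of the deviation.
The probability that some guide deviates by more than $\ell$ within $N$ steps is then at most
\begin{equation}
	\label{eq:fail}
	2nN\,e^{-\beta(\ell-b-\beta)/b^2}\leq\Theta^{-2},
\end{equation}
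provided that $C_2$ is large enough.
If no such deviation occurs, we call the epoch successful.

\paragraph{Successful epochs.}
Let
\begin{equation}
	\label{eq:thresholds}
	\kappa=4\Lambda^2/c_0,\qquad d=\Lambda\kappa\beta,\qquad r=1/(4\kappa\beta),
\end{equation}
so that $\beta\leq d<r\leq\ell$ for large $\Theta$ and $C_2$.
We call a step $k<N$ \emph{critical} if the $R_*$ orbit of $g_k+d$ reaches a distance of at least $r$ from the guide by step $N$, without returning to a distance of at most $d$ in between.
In Appendix~\ref{sec:appC} we show that
\begin{equation}
	\label{eq:critical}
	P(k\text{ is critical})\leq C\beta^2 .
\end{equation}

The route follows $R_*$, except that it jumps onto the guide whenever the step is critical and its distance from the guide is at most $d$.
By monotonicity it never lies to the left of the guide.
Its distance also stays below $r$.
Indeed, suppose that the distance is at most $d$ at step $k$, as it is for $k=0$.
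If $k$ is critical, the distance at step $k+1$ is at most $\beta\leq d$.
If not, the route is enclosed between the guide and the orbit of $g_k+d$, which stays closer than $r$ until it returns to a distance of at most $d$ or the epoch ends.

At step $N$ the route jumps by at most $3\ell$ to the point $\bar x_N-\ell=x_0-X$.
Up to that point all its intervals $J_k$ lie within $3\ell$ of the lane centers.
Since $8\ell n\leq\tau_0/2$, Eq.~\eqref{eq:order} holds.
For one route, the successful case contributes to the expectation of $\sum_k\zeta_k$ at most
\begin{equation}
	\label{eq:meancost}
	\Theta\,(Cd\beta^2N+3\ell)\leq Cc_1^3N+3\Theta\ell\leq3N/8,
\end{equation}
if $c_1$ is small enough.
It is the product $\Theta d\beta^2\sim\Theta\beta^3$ that produces the cube root.

\paragraph{Unsuccessful epochs.}
Here all routes cover the distance $X$ in $N'=\lfloor X/(\tau_1+b)\rfloor\leq N$ equal steps.
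For large $\Theta$ the step length lies in $[\tau_1+b,\tau_1+b+1]$, so this is achieved by jumps with $0\leq\zeta_k\leq\Theta(2b+1)$.
The routes keep their spacing $8\ell$, and Eq.~\eqref{eq:order} holds again.

By Eqs.~\eqref{eq:fail} and \eqref{eq:meancost}, the expectation of $\sum_k(1-\zeta_k)$ per route and epoch is at least
\begin{equation}
	N\left[1-\Theta^{-2}-\tfrac38-(2b+1)\,\Theta^{-1}\right]>0
\end{equation}
for large $\Theta$.
Successive epochs are translates of each other by the fixed length $X$, and $\xi$ is mixing by (iii).
By the ergodic theorem, the sum in Eq.~\eqref{eq:growth} almost surely grows linearly.
We conclude that $D_{KY}\geq n\geq\tau_0/(16\ell)-2$, which is the third line of Eq.~\eqref{eq:lower}.

\section{Summary}

We have derived a scaling law for the reduction of the attractor dimension by a random delay, which was previously known from simulations and from the limit map \cite{source}.
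For stationary delays with a finite range of dependence and above the threshold \eqref{eq:margin}, the dimension is at most of order $1+\tau_0\Theta^{-1/3}$.
This holds at finite $\Theta$, for all solutions, and for every feedback of bounded slope.
The exponent is attained by sufficiently unstable equilibria.
A periodic delay admits no such bound even if it is dissipative, because it keeps orbits at integer distances apart forever, whereas a random delay lets them coalesce.

Several questions remain.
Our constants are not optimized and give no useful number at $\Theta=200$, and we have carried out no simulations.
The lower bound concerns an equilibrium and contains a logarithm, so we have not shown that typical chaotic solutions attain the law.
The specific signals simulated in \cite{source} lie outside our assumptions.
Two of them are tied to a lattice of switching times and are not stationary in continuous time, and the renewal sawtooth and the Lorenz signal have no finite range of dependence.
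We expect the same law for stationary delays with rapidly decaying correlations, including chaotic ones.
For lattice delays, Eq.~\eqref{eq:gap} can fail, and a different exponent seems possible.

\appendix

\section{Probability of a noncontracting tube}
\label{sec:appA}

We prove Eq.~\eqref{eq:pbad} for both types of tubes at once.
Let $U_k$ be the length of $T_k$, and let $\sigma$ be the first $k$ with $U_k\geq H$.
For $k<\sigma$ we have $U_{k+1}=G(U_k)+\delta$, where $G$ is independent of the history because $H\leq H_0$.
Write $U=U_{\min(s,\sigma)}$.
From $U_0=h+\delta$, $s\delta=h$, and Eq.~\eqref{eq:gap} we get $\E U\leq3h$.
It follows that $P(\sigma\leq s)\leq3\epsilon$.

In each step before $\sigma$, the conditional mean of $U_k^2$ increases by at least $c_0\min(U_k^2,1)$.
Moreover, $U\leq\Lambda H+\delta\leq2\Lambda H$ and $H^2\leq s$.
Therefore
\begin{equation}
	\label{eq:timeapart}
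	c_0\,\E\!\!\sum_{k<\min(s,\sigma)}\!\!\min(U_k^2,1)\leq\E U^2\leq6\Lambda Hh\leq6\Lambda\epsilon s .
\end{equation}
By (ii), the functions $\ln\dot R_\pm$ are bounded and Lipschitz continuous, which gives
\begin{align}
	\ln m_k&\leq\ln\dot R_\pm(p_k)+C\min(U_k,1)\nonumber\\
	&\leq\ln\dot R_\pm(p_k)+\frac\gamma8+C\min(U_k^2,1).
	\label{eq:lnm}
\end{align}
The variables $\ln\dot R_\pm(p_k)$ are independent and bounded, and their mean is at most $-\gamma$.
By Chebyshev's inequality, their sum over $k<s$ exceeds $-3\gamma s/4$ with a probability of at most $C/s\leq C\epsilon$.
By Eq.~\eqref{eq:timeapart} and Markov's inequality, the probability that $\sigma>s$ and the last terms of Eq.~\eqref{eq:lnm} add up to more than $\gamma s/8$ is at most $C\epsilon$.
Outside these two events and the event $\sigma\leq s$, Eq.~\eqref{eq:contracting} holds.

\section{Number of reachable cells}
\label{sec:appB}

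We prove Eq.~\eqref{eq:reach}.
A path from $I$ to $I'$ has at most $Cs$ steps.
If its jumps are at most $\nu\delta$, its points $x_k$ lie between the orbit of $\sup I$ under $R$ and the orbit of $\inf I-\nu\delta$ under $R-\nu\delta$.
Apart from their drifts $-\tau_0$ and $-\tau_0-\nu\delta$, both orbits are random walks with independent centered increments bounded by $b$.
Let $\rho$ be the largest deviation of these two walks from their means within $Cs$ steps.
Hoeffding's maximal inequality \cite{hoeffding} gives $P(\rho\geq j\sqrt s)\leq4e^{-cj^2}$.

On the event $\mathcal E_\nu(I,I')$, the cell $I'$ lies within the distance $C\nu h+\rho$ of the lattice $\sup I+\tau_0\mathbb Z$.
Since $Q_{m-1}$ is shorter than $C\tau_0$, at most $C(1+x/h)$ of its cells lie within a distance $x$ of this lattice.
Hence the sum in Eq.~\eqref{eq:reach} is at most
\begin{equation}
	C\sum_{j\geq0}\Bigl(\nu+\frac{(j+1)\sqrt s}h\Bigr)e^{-cj^2/4}\leq C\Bigl(\nu+\frac{\sqrt s}h\Bigr).
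\end{equation}
It is also at most the total number of cells, which is bounded by $C\tau_0/h$.
The claim follows from $\min(\sqrt s,\tau_0)\leq CH=Ch/\epsilon$.

\section{Probability of a critical step}
\label{sec:appC}

We prove Eq.~\eqref{eq:critical}.
The distance $u$ between the guide and the $R_*$ orbit of $g_k+d$ starts at $d$.
In each step it is replaced by $G(u)$ or by $G(u)+\beta$, where the choice depends only on the history.
While $u<r\leq\tau_0/48$, the function $G$ is independent of the history, since $\tau_0\geq48\ell$ is large.
For $d\leq u\leq r$ and small $\beta$, the next value lies in $[\kappa\beta,2r]$.
On this interval we consider
\begin{equation}
	F(u)=u+\kappa\beta\ln\frac u{\kappa\beta}-\kappa\beta u^2 .
\end{equation}
By Eq.~\eqref{eq:thresholds}, it obeys $F(u)\geq u/2$ and $0\leq F'\leq2$, and we have $-F''(u)=\kappa\beta(u^{-2}+2)$.
Between $u$ and $G(u)\leq\Lambda u$, this gives $-F''\geq\kappa\beta\Lambda^{-2}/\min(u^2,1)$.
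Taylor's theorem and Eq.~\eqref{eq:gap} then yield
\begin{equation}
	\E F(G(u))\leq F(u)-\frac{\kappa\beta c_0}{2\Lambda^2}=F(u)-2\beta .
\end{equation}
Adding $\beta$ to the argument increases $F$ by at most $2\beta$.
Thus $F$, evaluated at the distance, is a nonnegative supermartingale until the distance first returns to a value of at most $d$ or reaches $r$.
By optional stopping, the second alternative has a probability of at most $2F(d)/r\leq C\beta^2$.

\begin{thebibliography}{99}
\bibitem{mackey} M. C. Mackey and L. Glass, Science \textbf{197}, 287 (1977).
\bibitem{ikeda} K. Ikeda, Opt. Commun. \textbf{30}, 257 (1979).
\bibitem{malletparet} J. Mallet-Paret, J. Differ. Equations \textbf{22}, 331 (1976).
\bibitem{farmer} J. D. Farmer, Physica D \textbf{4}, 366 (1982).
\bibitem{anikushin} M. Anikushin, Spectral comparison of compound cocycles generated by delay equations in Hilbert spaces, arXiv:2302.02537.
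\bibitem{anikushinromanov} M. Anikushin and A. Romanov, Robust upper estimates for topological entropy via nonlinear constrained optimization over adapted metrics, arXiv:2503.11150.
\bibitem{otto} A. Otto, D. M\"uller, and G. Radons, Phys. Rev. Lett. \textbf{118}, 044104 (2017).
\bibitem{laminar} D. M\"uller, A. Otto, and G. Radons, Phys. Rev. Lett. \textbf{120}, 084102 (2018).
\bibitem{doppler} D. M\"uller-Bender, A. Otto, and G. Radons, Phil. Trans. R. Soc. A \textbf{377}, 20180119 (2019).
\bibitem{hart} J. D. Hart, R. Roy, D. M\"uller-Bender, A. Otto, and G. Radons, Phys. Rev. Lett. \textbf{123}, 154101 (2019).
\bibitem{quasi} D. M\"uller-Bender and G. Radons, Phys. Rev. E \textbf{107}, 014205 (2023).
\bibitem{wang} J. Wang, G. Radons, and H.-L. Yang, Dimensional collapse and fractal attractors of a system with fluctuating delay times, arXiv:1112.1269.
\bibitem{source} D. M\"uller-Bender and R. N. Valani, Laminar chaos in systems with random and chaotically time-varying delay, arXiv:2504.05944.
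\bibitem{quenched} D. M\"uller-Bender, J. L. Kastner, and G. Radons, Suppression of quasiperiodicity in circle maps with quenched disorder, arXiv:2204.09392.
\bibitem{blumenthal} A. Blumenthal, Discrete Contin. Dyn. Syst. \textbf{36}, 2377 (2016).
\bibitem{kaplan} J. L. Kaplan and J. A. Yorke, in \emph{Functional Differential Equations and Approximation of Fixed Points}, Lecture Notes in Mathematics Vol. 730 (Springer, Berlin, 1979), p. 204.
\bibitem{deutsch} J. M. Deutsch, J. Phys. A \textbf{18}, 1449 (1985).
\bibitem{wilkinson} M. Wilkinson and B. Mehlig, Phys. Rev. E \textbf{68}, 040101(R) (2003).
\bibitem{gawedzki} K. Gaw\c{e}dzki and P. Horvai, J. Stat. Phys. \textbf{116}, 1247 (2004).
\bibitem{foias} C. Foias and R. Temam, Math. Comput. \textbf{43}, 117 (1984).
\bibitem{collet} P. Collet and J.-P. Eckmann, Commun. Math. Phys. \textbf{200}, 699 (1999).
\bibitem{sun} R. Sun and J. M. Swart, Ann. Probab. \textbf{36}, 1153 (2008).
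\bibitem{nussbaum} J. Mallet-Paret and R. D. Nussbaum, J. Dyn. Differ. Equations \textbf{25}, 843 (2013).
\bibitem{karlin} S. Karlin and J. McGregor, Pac. J. Math. \textbf{9}, 1141 (1959).
\bibitem{kingman} J. F. C. Kingman, J. R. Stat. Soc. B \textbf{30}, 499 (1968).
\bibitem{veto} B. Vet\H{o} and B. Vir\'ag, The geometry of coalescing random walks, the Brownian web distance and KPZ universality, arXiv:2305.15246.
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
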